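\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\G}{\mathcal{G}}
\newcommand{\EG}{\mathcal{EG}}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}
\title{Hyperbolic graphs with non-hyperbolic electrifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for hyperbolicity of a graph
with a tame family of hyperbolic subgraphs whose electrification is a
finite product of hyperbolic graphs. The subgraphs may have unbounded
overlaps and may be distorted, and the electrification may contain flats.
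We also obtain Cannon--Thurston maps for the preimages of convex sets,
and a combination theorem for groups acting on products of hyperbolic
complexes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a connected graph with edges of length one, and let $\{H_c\}$
be a family of uniformly hyperbolic connected subgraphs. The
\emph{electrification} $\EG$ arises from $\G$ by attaching a cone with
vertex $v_c$ to each $H_c$. Extending work of Farb \cite{F98},
Hamenst\"adt \cite[Theorem 1]{H16} proved that $\G$ is hyperbolic and that
the $H_c$ are uniformly quasi-convex, provided that $\EG$ is hyperbolic
and that the family has the bounded penetration property.

Neither of these two assumptions is necessary for hyperbolicity of $\G$.
There is a hyperbolic group whose electrification along the cosets of two
free subgroups is quasi-isometric to the product of an infinite tree with
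a line (Example \ref{flat}). The purpose of this article is to prove a
criterion which covers such examples.

Call a simplicial map $\pi:\G\to Y$ of connected graphs a
\emph{collapsing map} if it is surjective on vertices and on edges, and if
all \emph{fibres} $H_y=\pi^{-1}(y)$ are connected. Then $Y$ is
quasi-isometric to the electrification of $\G$ along the fibres. After
passing to a mapping cylinder, every family of connected subgraphs is
described by a collapsing map onto $\EG$ (see Section 5). No graph is
assumed to be locally finite.

From now on
\[Y=Y_1\times\dots\times Y_\nu\]
is the Cartesian product of $\nu\geq1$ graphs which are
$\delta$-hyperbolic, and $\pi_i$ is the $i$-th component of $\pi$. We
write $d$ for the distance in $\G$. A \emph{segment} is an edge of $\G$ or
a geodesic for the path metric of a fibre.

\begin{defi}\label{tame}
The collapsing map $\pi$ is \emph{tame} if there is an increasing function
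$p$ such that the following holds for all $n$.
\begin{enumerate}
\item[(T1)] If $x,x'$ lie in one fibre and $d(x,x')\leq n$, then their
distance in the fibre is at most $p(n)$.
\item[(T2)] If $d(x,x')\leq n$, then there are geodesics
$\gamma_i\subset Y_i$ from $\pi_ix$ to $\pi_ix'$ such that every edge of
$\gamma_1\times\dots\times\gamma_\nu$ has a lift in the ball of radius
$p(n)$ about $x$.
\item[(T3)] If a closed path is composed of $n\geq2$ segments, then each of
them lies in the $p(n)$-neighborhood of the union of the others.
\end{enumerate}
\end{defi}

Each of these conditions only involves bounded subsets of $Y$. By (T1) and
(T3), the fibres are uniformly hyperbolic. The global condition concerns
\emph{$K$-horizontal} paths, by which we mean edge paths $\alpha$ in $\G$
such that $\pi\circ\alpha$ is a $K$-quasi-geodesic.

\begin{defi}\label{flare}
The map $\pi$ \emph{flares} if for every $K$ there is $M=M(K)$, and for
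every $D$ there is $M'=M'(K,D)$, with the following property. Let
$\alpha,\beta$ be $K$-horizontal paths whose initial points, and whose
terminal points, are at distance at most $D$. Then every vertex of
$\alpha$ at distance at least $M'$ from both endpoints of $\alpha$ is
within distance $M$ of $\beta$.
\end{defi}

Unlike in the flaring condition of Bestvina and Feighn \cite{BF92}, the
two paths need not lie over the same geodesic. The identity map of
$\mathbb Z^2$ shows that this change is needed if $\nu\geq2$.

\begin{theo}\label{main}
Let $\pi:\G\to Y$ be a tame collapsing map onto a finite product of
hyperbolic graphs. Then $\G$ is hyperbolic if and only if $\pi$ flares. The
hyperbolicity constant only depends on $\nu,\delta,p,M,M'$.

Moreover, in this case the fibres, and more generally the tubes over
products of convex sets (Definition \ref{box}), are hyperbolic, and their
inclusions into $\G$ extend continuously to the Gromov boundaries.
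\end{theo}

The fibres need not be quasi-convex, and we determine when they are. Call
$\pi$ \emph{acylindrical} if there is a number $n_0$ such that for every
$r$, the diameter of the intersection of $H_y$ with the $r$-neighborhood
of $H_{y'}$ is bounded uniformly over all pairs with
$d_Y(y,y')\geq n_0$.

\begin{theo}\label{qc}
For a tame collapsing map $\pi:\G\to Y$ the following are equivalent.
\begin{enumerate}
\item $\G$ is hyperbolic, and the fibres are uniformly quasi-isometrically
embedded.
\item $Y$ is hyperbolic, and $\pi$ is acylindrical.
\end{enumerate}
\end{theo}

The hypotheses of \cite[Theorem 1]{H16} imply tameness and acylindricity
(Lemma \ref{bpp}), so that theorem is a special case.

We next turn to groups, where tameness is automatic. By a \emph{hyperbolic
complex} we mean a simply connected simplicial complex with a linear
isoperimetric inequality. Trees are examples, and so are Gromov hyperbolic
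${\rm CAT}(0)$ simplicial complexes with finitely many shapes. Note that
Definition \ref{flare} makes sense for an orbit map defined on a Cayley
graph.

\begin{theo}\label{groups}
Let a group $\Gamma$ act simplicially on hyperbolic complexes
$X_1,\dots,X_\nu$, with cocompact diagonal action on
$X=X_1\times\dots\times X_\nu$. Assume that the stabilizers $\Gamma_v$ of
the vertices of $X$ are hyperbolic, and that $\Gamma_v\cap\Gamma_w$ is
quasi-convex in $\Gamma_v$ whenever $v,w$ are adjacent. Then $\Gamma$ is
finitely generated, and it is hyperbolic if and only if an orbit map to the
one-skeleton of $X$ flares. In this case the stabilizer of a vertex in any
product of some of the $X_i$ is hyperbolic and admits a Cannon--Thurston
map.
\end{theo}

M.~Kapovich \cite[Problem 90]{K08} asked for an extension of the
combination theorem of \cite{BF92} from graphs of groups to complexes of
groups. Martin \cite{M14} and Martin and Osajda \cite{MO18} treated
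acylindrical actions. Following \cite{H05}, Mj and Sardar \cite{MjS12}
treated metric bundles with coarsely surjective barycenter maps, and Halder
\cite{Ha22} treated trees of such bundles. In all these results the base is
hyperbolic. Cannon--Thurston maps for trees of spaces are due to Mitra
\cite{Mi98} in the case of vertex spaces, and to Kapovich and Sardar
\cite{KS24} in the case of subtrees.

One would like to have Theorem \ref{groups} for every ${\rm CAT}(0)$
complex $X$. We do not prove this, not even for cube complexes. Our
argument uses that neighboring slices of a product are at bounded Hausdorff
distance.

In Section 2 we show that the tube over a product of convex sets is
undistorted in each of its bounded thickenings. Section 3 compares
geodesics in an increasing sequence of hyperbolic graphs. In Section 4
these tools and the theorem of Bestvina and Feighn lead to Theorem
\ref{main}. Theorems \ref{qc} and \ref{groups} are proved in Sections 5
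and 6.

\section{Tubes over convex sets}

In this section $\pi:\G\to Y$ is tame. Constants may depend on
$\nu,\delta,p$ without mention. We only measure distances between vertices,
and hyperbolicity constants are positive integers which refer to thin
triangles. We write $N_r(A)$ for the $r$-neighborhood of $A$, and we put
$e(x,x')=d_Y(\pi x,\pi x')\leq d(x,x')$.

An \emph{$n$-path} is a concatenation of at most $n$ segments. Its
$e$-diameter is at most $n$. An edge path of length $m$ in $Y$ lifts to a
$(2m+1)$-path between any two given vertices over its endpoints. By (T1)
and (T2) there is an increasing function $p_1$ such that any $x,x'$ are
connected by a $(2e(x,x')+1)$-path of length at most $p_1(d(x,x'))$. We
call such a path \emph{short}.

A lift may backtrack in $\G$ for a long time. The first lemma removes this.

\begin{lemma}\label{taut}
For every $m$ there are a number $N=N(m)$ and an increasing function $f_m$
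such that any $x,x'$ with $e(x,x')\leq m$ are connected by an $N$-path
$\sigma$ with
\[|i-j|\leq f_m\big(d(\sigma(i),\sigma(j))\big)\quad\text{for all }i,j.\]
\end{lemma}
\begin{proof}
Put $k=2m+1$, $N=k(k+1)$ and $q=p(3N+1)$. Lift a geodesic of $Y$ to a path
from $x$ to $x'$ with segments $s_1,\dots,s_k$. Starting at $x$, follow
$s_1$ up to the first vertex within distance $q$ of a later segment. Pass
by a short path to a vertex of that segment at distance at most $q$, and
continue from there by the same rule. On reaching $s_k$, follow it to $x'$.

The resulting $N$-path $\sigma$ consists of at most $k$ \emph{main pieces},
which are subpaths of the $s_l$, and of fewer than $k$ \emph{bridges} of
length at most $p_1(q)$. A vertex of a main piece which is within distance
$q$ of a later main piece is the initial vertex of a bridge.

Let $d(\sigma(i),\sigma(j))\leq n$. Close up $\sigma[i,j]$ by a short path
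$\omega$. The closed path has at most $3N+1$ segments. Let $E$ be the set
of all vertices of $\omega$ and of the bridges. Its cardinality is bounded
in terms of $m,n$. By (T3), a vertex of a main piece in $\sigma[i,j]$ is
within distance $q$ of $E$ or of a vertex of another main piece. In the
second case the earlier of the two vertices belongs to $E$. Thus
$\sigma[i,j]\subset N_q(E)$. By (T1), a ball of radius $q$ contains at most
$p(2q)+2$ vertices of a segment. This bounds $|i-j|$ in terms of $m,n$.
\end{proof}

For each pair $x,x'$ fix such a path $\sigma(x,x')$, with $m=e(x,x')$ and
with $\sigma(x,x)$ constant. We may assume that $N(m)$ and $f_m$ increase
with $m$.

\begin{lemma}\label{close}
For all $m,n$ there is $q=q(m,n)$ with the following property. If
$e(x,x')\leq m$, then each subpath of $\sigma(x,x')$ lies in the
$q$-neighborhood of every $n$-path with the same endpoints.
\end{lemma}
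\begin{proof}
Let $q_0=p(N(m)+n)$. A vertex of the subpath which is more than $f_m(q_0)$
steps away from all endpoints of its segments is not within distance $q_0$
of another one of these segments. By (T3), it is within distance $q_0$ of
the $n$-path. Every vertex is at most $(N(m)+1)(2f_m(q_0)+1)$ steps away
from such a vertex or from an endpoint of the subpath.
\end{proof}

\begin{definition}\label{box}
A non-empty set $A_i\subset Y_i$ is \emph{$\kappa$-convex} if it has the
following properties.
\begin{enumerate}
\item[(C1)] Two vertices of $A_i$ at distance $m$ are connected in $A_i$ by
an edge path of length at most $m+\kappa$.
\item[(C2)] For every $R\geq0$ and every geodesic with endpoints in
$N_R(A_i)$, all vertices of the geodesic at distance more than $R+\kappa$
from both endpoints lie in $A_i$.
\end{enumerate}
A \emph{$\kappa$-box} is a product $A=A_1\times\dots\times A_\nu$ of
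$\kappa$-convex sets. Let $\G_s(A)$ be the graph with vertex set
$\pi^{-1}(A)$ in which $x,x'$ are adjacent if $d(x,x')\leq s$. It is a
\emph{tube} over $A$ if $s$ is at least the number $s(\kappa)$ of
Proposition \ref{undist} below.
\end{definition}

Single vertices and $Y_i$ itself are $0$-convex. A $\kappa$-convex set is
$\kappa$-quasi-convex. Since geodesic quadrilaterals are $2\delta$-thin, we
have conversely
\begin{equation}\label{fat}
Q\subset Y_i\text{ is $\lambda$-quasi-convex, }r\geq\lambda+2\delta
\quad\Longrightarrow\quad N_r(Q)\text{ is $4r$-convex.}
\end{equation}

\begin{proposition}\label{undist}
There is an increasing function $s(\kappa)$ such that for every
$\kappa$-box $A$ and every $s\geq s(\kappa)$, the distance $d_A$ of
$\G_s(A)$ has the following properties.
\begin{enumerate}
\item $d_A(x,x')$ is bounded in terms of $\kappa$ and $d(x,x')$.
\item If $x,x'\in\pi^{-1}(A)$ are connected by a path of length $\ell$ in
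$\pi^{-1}(N_R(A))$, then $d_A(x,x')\leq C(\kappa,R)\ell$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $V=\pi^{-1}(A)$. By (C1), two vertices $x,x'\in V$ with
$e(x,x')\leq m$ are connected by a $(2m+2\nu\kappa+1)$-path in $V$. Hence
by Lemma \ref{close},
\begin{equation}\label{near}
\sigma(x,x')\subset N_{q_m}(V),\qquad q_m=q(m,2m+2\nu\kappa+1).
\end{equation}
Let $m_0=2\kappa+1$, and choose $s(\kappa)\geq2q_{m_0}+1$. Then
$d_A(x,x')\leq f_{m_0}(d(x,x'))$ whenever $e(x,x')\leq m_0$.

Now let $x,x'\in V$ with $d(x,x')\leq n$, and let $\gamma_i$ be as in (T2).
By (C2), consecutive vertices of $\gamma_i\cap A_i$ are at most $m_0$
apart. Changing one coordinate at a time, we pass from $\pi x$ to $\pi x'$
within $A\cap\prod\gamma_i$ in at most $n$ jumps of size at most $m_0$. All
vertices we visit have preimages within distance $p(n)$ of $x$. Together
with the previous paragraph, this shows (1).

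For (2) we construct a retraction. In the rest of the proof, bounds may
depend on $\kappa$ and $R$. For $x\in\pi^{-1}(N_R(A))$ choose $w_x\in V$
with $e(x,w_x)\leq R$, where $w_x=x$ if $x\in V$. Put
$\sigma_x=\sigma(x,w_x)$. This path projects into $N_{R_1}(A)$, where
$R_1=N(R)$.

We claim that there are a number $a$ and a function $g$ with the following
property. If $z$ is a vertex of $\sigma_x$ and $d(z,V)\leq n$, then
$\sigma_x$ meets $N_a(V)$ at most $g(n)$ steps after $z$.

To see this, apply (T2) to $z$ and a closest vertex of $V$. By (C2), each
$\gamma_i$ contains a vertex of $A_i$ within distance $2(R_1+\kappa)+1$ of
$\pi_iz$. So there is $b\in V$ with $d(z,b)\leq p(n)$ and with $e(z,b)$
bounded independently of $n$. Go from $z$ to $b$ by a short path, and on to
$w_x$ within $V$. The number of segments needed is bounded independently of
$n$. By Lemma \ref{close}, the part of $\sigma_x$ after $z$ lies in the
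$a$-neighborhood of this path, where $a$ does not depend on $n$. A vertex
more than $f_R(p_1(p(n))+a)$ steps after $z$ is not within distance $a$ of
the short path, so it lies in $N_a(V)$. If there is no such vertex, we use
$w_x$. This proves the claim.

Let $z_x$ be the first vertex of $\sigma_x$ in $N_a(V)$, let $\tau_x$ be
the part of $\sigma_x$ from $x$ to $z_x$, and let $\rho(x)\in V$ be closest
to $z_x$. Then $\rho$ is the identity on $V$. By the claim,
\begin{equation}\label{entry}
z\in\tau_x,\quad d(z,V)\leq n\quad\Longrightarrow\quad d(z,z_x)\leq g(n).
\end{equation}

Let $x,x'\in\pi^{-1}(N_R(A))$ be adjacent. Go from $x$ to $x'$, along
$\tau_{x'}$, by at most $a$ edges to $\rho(x')$, and within $V$ to $w_x$.
This takes a bounded number of segments. By Lemma \ref{close},
$\tau_x\subset N_q(\tau_{x'})\cup N_q(V)$ for a bounded number
$q\geq a+1$. Let $z$ be the last vertex of $\tau_x$ which is within
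distance $q$ of a vertex $z'\in\tau_{x'}$. Then $d(z,V)\leq q+1$ and
$d(z',V)\leq2q+1$. Applying (\ref{entry}) to $z$ and to $z'$ bounds
$d(z_x,z_{x'})$. By (1), $d_A(\rho(x),\rho(x'))$ is bounded as well. Part
(2) follows by applying $\rho$ to the given path.
\end{proof}

\begin{corollary}\label{qi}
Let $A\subset A'\subset N_R(A)$ be boxes, and let
$\G_s(A)\subset\G_{s'}(A')$ be tubes, with $s\leq s'$. The inclusion is
bi-Lipschitz, with a constant only depending on $R$, on $s'$ and on the
convexity constant of $A$.
\end{corollary}
\begin{proof}
A path of length $\ell$ in $\G_{s'}(A')$ yields a path in $\G$ of length at
most $s'\ell$ which projects into $N_{R+s'}(A)$.
\end{proof}

\begin{lemma}\label{local}
A tube $\G_s(A)$ over a $\kappa$-box of diameter at most $m$ is hyperbolic,
and its geodesics from $x$ to $x'$ are at bounded Hausdorff distance in
$\G$ from $\sigma(x,x')$. The constants only depend on $\kappa,m,s$.
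\end{lemma}
\begin{proof}
We use the following criterion of Masur and Schleimer \cite{MS13}, in the
form of \cite[Proposition 3.1]{Bw14}. Suppose that any two vertices $x,x'$
of a graph lie in a connected subgraph $L(x,x')$, that $L(x,x')$ has
diameter at most $h$ if $x,x'$ are equal or adjacent, and that always
$L(x,x')\subset N_h(L(x,x'')\cup L(x'',x'))$. Then the graph is hyperbolic
and $L(x,x')$ is Hausdorff close to every geodesic from $x$ to $x'$, with
constants only depending on $h$.

To define $L(x,x')$, replace each vertex of $\sigma(x,x')$ by a closest
vertex of $\pi^{-1}(A)$, and connect consecutive ones by geodesics in the
tube. By (\ref{near}) and Proposition \ref{undist}(1), $L(x,x')$ is
Hausdorff close to $\sigma(x,x')$. The two conditions now follow from Lemma
\ref{taut} and Lemma \ref{close}, using Proposition \ref{undist}(1) once
more.
\end{proof}

\section{Exhaustions of hyperbolic graphs}

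If a hyperbolic graph is enlarged by a quasi-isometric embedding, its
geodesics move by a bounded amount. We show that under repeated
enlargement, these errors do not accumulate in the part of the graph which
is no longer being changed.

\begin{lemma}\label{exhaust}
Let $W_0\subset W_1\subset\cdots$ be $\Delta$-hyperbolic connected full
subgraphs of a graph $W=\bigcup_lW_l$. Assume that
$N_1(W_l)\subset W_{l+1}$ and that the inclusion $W_l\to W_{l+1}$ is
$L$-bi-Lipschitz for all $l$. Let $u,v\in W_0$, and let $\gamma,\gamma_0$ be
geodesics from $u$ to $v$ in $W$ and in $W_0$. Then every vertex of
$\gamma\cap W_R$ is within distance $C(R+1)$ of $\gamma_0$ in $W$, where
$C=C(\Delta,L)$.
\end{lemma}
\begin{proof}
Let $\gamma_l$ be a geodesic from $u$ to $v$ in $W_l$, with
$\gamma_l=\gamma$ for all large $l$. By the Morse lemma there is an integer
$c=c(\Delta,L)\geq1$ such that $\gamma_l$ and $\gamma_{l+m}$ are at
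Hausdorff distance at most $cm$ in $W$.

The \emph{window of radius $\rho$} about a vertex $z$ of one of these
geodesics is the subpath of all vertices at most $\rho$ steps away from
$z$. We use the following observation.

$(*)$ Suppose that a window of radius $\rho>a+2\Delta$ about $z$ is a
geodesic in $W_l$, and that its endpoints are connected to $\gamma_l$ by
paths in $W_l$ of length at most $a$. Then $z$ is within distance $2\Delta$
of $\gamma_l$.

Indeed, quadrilaterals in $W_l$ are $2\Delta$-thin, and each endpoint of
the window either is at distance $\rho$ from $z$ or is one of
$u,v\in\gamma_l$.

Put $m=6\Delta+1$, $h_1=2cm+2\Delta+1$ and $h=h_1+2\Delta+m$. For
$l\geq h$ we first note that
\begin{equation}\label{step}
\gamma_{l+m}\cap W_{l-h_1}\subset N_{2\Delta}(\gamma_l).
\end{equation}
Namely, the ball of radius $h_1$ about a vertex on the left hand side lies
in $W_l$. So $(*)$ applies with $a=cm$ and $\rho=cm+2\Delta+1$.

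We claim that for all $l\geq h$,
\begin{equation}\label{all}
\gamma\cap W_{l-h}\subset N_{2\Delta}(\gamma_l).
\end{equation}
This is clear for large $l$, so it suffices to deduce it from the same
statement for $l+m$. Let $z\in\gamma\cap W_{l-h}$. The window of radius $m$
about $z$ lies in $W_{l+m-h}$. Hence its endpoints are within distance
$2\Delta$ of vertices of $\gamma_{l+m}$. These vertices lie in $W_{l-h_1}$.
By (\ref{step}), the endpoints of the window are within distance $4\Delta$
of $\gamma_l$. The window and the connecting paths lie in $W_l$ since
$h\geq m+4\Delta$. Now $(*)$ with $a=4\Delta$ proves (\ref{all}).

Taking $l=h+R$, we find that $\gamma\cap W_R$ lies within distance
$2\Delta+c(h+R)$ of $\gamma_0$.
\end{proof}

\section{Hyperbolicity of tubes}

In this section $\pi$ is tame and flares, and constants may also depend on
the functions $M,M'$. We first treat boxes which are close to products of
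trees.

A \emph{tree of graphs} over a tree $T$ consists of connected graphs $Z_t$
for the vertices $t$ of $T$, and of a connected graph $Z_\epsilon$ embedded
in both $Z_t$ and $Z_{t'}$ for each edge $\epsilon=tt'$. Its \emph{total
space} $Z$ is the disjoint union of the $Z_t$, with an edge between the two
copies of each vertex of each $Z_\epsilon$. A \emph{$k$-section} over a
geodesic $(t_i)$ in $T$ is a sequence $x_i\in Z_{t_i}$ with
$d_Z(x_i,x_{i+1})\leq k$. The following is the theorem of Bestvina and
Feighn \cite{BF92}, in the metric form proved in \cite{KS24}.

\begin{theorem}\label{BF}
Assume that the graphs $Z_t,Z_\epsilon$ are uniformly hyperbolic and that
the maps $Z_\epsilon\to Z_t$ are uniform quasi-isometric embeddings. Assume
that for every $k$ there are $n,h$ such that for any two $k$-sections
$(x_i),(x_i')$ over a geodesic $t_{-n},\dots,t_n$, the distances $\ell_i$
between $x_i$ and $x_i'$ in $Z_{t_i}$ satisfy
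\[\ell_0\geq h\quad\Longrightarrow\quad\max\{\ell_{-n},\ell_n\}\geq2\ell_0.\]
Then $Z$ is hyperbolic, with a constant only depending on these data.
\end{theorem}

A \emph{$K$-tree} in $Y_i$ is a subtree whose inclusion is a
$K$-quasi-isometric embedding. A tube $\G_s(A)$ over a $\kappa$-box is a
\emph{$K$-tube} if $\kappa,s\leq K$ and if each $A_i$ is at Hausdorff
distance at most $K$ from a $K$-tree $T_i$.

\begin{lemma}\label{trees}
Every $K$-tube is $\Delta(K)$-hyperbolic.
\end{lemma}
\begin{proof}
We use induction on the number of trees $T_i$ which are not a single
vertex, for all $K$ at once. If this number is zero, then Lemma \ref{local}
applies. Otherwise we may assume that $T=T_1$ is not a vertex. Write
$A=A_1\times A'$.

For $x\in\pi^{-1}(A)$ choose $t(x)\in T$ within distance $K$ of $\pi_1x$.
There is $R=R(K)\geq2\delta$ such that for adjacent vertices $x,x'$ of
$\G_s(A)$, both $\pi_1x$ and $\pi_1x'$ are within distance $R$ of every
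vertex on the arc of $T$ from $t(x)$ to $t(x')$. Choose an endpoint
$t_\epsilon$ of each edge $\epsilon$ of $T$. For a sufficiently large
$S=S(K)\geq s$ put
\[Z_t=\G_S(N_{R+1}(t)\times A'),\qquad
Z_\epsilon=\G_S(N_R(t_\epsilon)\times A'),\qquad
Z_t^+=\G_S(N_{R+2}(t)\times A').\]
By (\ref{fat}) and by induction, these graphs are uniformly hyperbolic
tubes. By Corollary \ref{qi}, the inclusions $Z_\epsilon\subset Z_t$ and
$Z_t,Z_{t'}\subset Z_t^+$ for $\epsilon=tt'$ are uniformly bi-Lipschitz.

Let $Z$ be the total space of the tree of graphs $(Z_t,Z_\epsilon)$. By the
choice of $R$, the map which sends $x\in\G_s(A)$ to its copy in $Z_{t(x)}$
is uniformly Lipschitz. A path of length $\ell$ in $Z$ gives a path in $\G$
of length at most $S\ell$ over a bounded neighborhood of $A$. So by
Proposition \ref{undist}(2), this map is a uniform quasi-isometric
embedding. It thus suffices to check the last assumption of Theorem
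\ref{BF}.

Let $(x_i),(x_i')$ be $k$-sections over $t_{-n},\dots,t_n$, and let
$\gamma_i:[0,\ell_i]\to Z_{t_i}$ be a geodesic from $x_i$ to $x_i'$. The
following constants depend on $K$ and $k$, but not on $n$. The paths
$\gamma_i,\gamma_{i\pm1}$ are uniform quasi-geodesics in $Z_{t_i}^+$ with
uniformly close endpoints. Hence there is an order preserving map from the
vertices of $\gamma_i$ to the vertices of $\gamma_{i\pm1}$, not necessarily
injective, which moves points a bounded distance in $\G$. Compose these
maps, going outward from $i=0$. For each integer $a\in[0,\ell_0]$ we obtain
vertices $z_i^a\in\gamma_i$ which depend monotonically on $a$, with
$z_0^a=\gamma_0(a)$ and with $d(z_i^a,z_{i+1}^a)$ bounded. Connect them by
geodesics in $\G$ to a path $\alpha^a$. Since $\pi_1z_i^a$ is within
distance $R+1$ of $t_i$, this path is $K'$-horizontal for a constant $K'$.

Suppose that $z_0^a$ is within distance $M(K')$ of $\alpha^b$. Comparing
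first coordinates shows that $z_0^a$ is close to a vertex $z_i^b$ with
$|i|$ bounded, and hence close to $z_0^b$. By Proposition \ref{undist}(1)
we get $|a-b|<h$ for a constant $h$.

Put $D=8hS$. Choose $n$ so large that each $z_0^a$ is at distance at least
$M'(K',D)$ from both endpoints of $\alpha^a$. By flaring,
$d(z_i^a,z_i^{a+h})>D$ for $i=n$ or for $i=-n$. These two vertices are
then more than $8h$ apart on $\gamma_i$. Summing over $a=0,h,2h,\dots$ and
using monotonicity, we obtain for $\ell_0\geq h$ that
\[\ell_{-n}+\ell_n\geq8h\lfloor\ell_0/h\rfloor\geq4\ell_0.\qedhere\]
\end{proof}

\begin{corollary}\label{compare}
Let $\gamma,\gamma'$ be geodesics in two $K$-tubes whose boxes $A,A'$ are at
Hausdorff distance at most $K$. If corresponding endpoints are within
distance $K$ in $\G$, then the Hausdorff distance in $\G$ between $\gamma$
and $\gamma'$ is bounded in terms of $K$.
\end{corollary}
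\begin{proof}
Both tubes lie in a $K'$-tube over $\prod_iN_{K+2\delta}(A_i)$, where
$K'=K'(K)$. Apply Corollary \ref{qi}, Lemma \ref{trees} and the Morse
lemma.
\end{proof}

Any $k$ vertices of $Y_i$ lie in a $K$-tree which is the union of the arcs
between them, where $K$ only depends on $k$ and $\delta$ (see
\cite[Section 6]{Bw06}). So any $k$ vertices of $\G$ lie in a hyperbolic
tube. Its constants grow with $k$, but Lemma \ref{exhaust} will show that
this only causes additive errors.

\begin{proposition}\label{hyp}
Every tube $U=\G_s(A)$ over a $\kappa$-box is hyperbolic, with a constant
only depending on $\kappa,s$.
\end{proposition}
\begin{proof}
All constants may depend on $\kappa,s$. Those which also depend on a number
$k$ are denoted by $C(k)$ or $K(k)$.

For $y,y',y''\in A$ let $B(y,y',y'')$ be the box whose $i$-th factor is the
$3\delta$-neighborhood of a geodesic triangle with vertices
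$y_i,y_i',y_i''$. It carries a $K_0$-tube $U(y,y',y'')$, for a constant
$K_0$. All these boxes lie in $A'=\prod_iN_{\kappa+3\delta}(A_i)$. Fix a
tube $U'\supset U$ over $A'$. By Corollary \ref{qi} we have
$d_U\leq C_1d_{U'}$ on $U$, for a constant $C_1$.

\smallskip
\emph{Claim.} There is a constant $C_0$ with the following property. Every
set $F$ of $k$ vertices of $U$ lies in a $K(k)$-tube $U_F$ such that for
$u,v\in F$ and every vertex $z$ on a geodesic from $u$ to $v$ in $U_F$,
there is $z'\in U'$ with
\[d(z,z')\leq C(k),\qquad d_{U'}(u,z')\leq C_0\,d_U(u,v).\]

Let $T_i$ be a tree for $\pi_iF$ as above. It lies in $N_{C(k)}(A_i)$. All
its subtrees are $\lambda$-quasi-convex for some $\lambda=\lambda(k)$. Put
$r=\lambda+2\delta$. For subtrees $S_i\subset T_i$ let
\[U(S_1,\dots,S_\nu)=\G_{s(4r)}\Big(\prod_iN_r(S_i)\Big).\]
These are $K(k)$-tubes. Define $U_F=U(T_1,\dots,T_\nu)$.

Given $u,v,z$, choose $t_i\in T_i$ within distance $r$ of $\pi_iz$, and
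choose $y\in A$ within distance $C(k)$ of $(t_1,\dots,t_\nu)$. Let $S_i^0$
be the subtree spanned by $\pi_iu,\pi_iv,t_i$, and let $S_i^l$ be its
$al$-neighborhood in $T_i$. Put $W_l=U(S_1^l,\dots,S_\nu^l)$. If $a=a(k)$
is large enough, then $W_{l+1}$ contains the $1$-neighborhood of $W_l$ in
$U_F$. By Lemma \ref{trees} and Corollary \ref{qi}, Lemma \ref{exhaust}
applies. As $u,v,z\in W_0$, the vertex $z$ is within distance $C(k)$ of a
geodesic from $u$ to $v$ in $W_0$. The box of $W_0$ is at Hausdorff
distance at most $C(k)$ from $B(\pi u,\pi v,y)$. By Corollary
\ref{compare}, $z$ is within distance $C(k)$ of a vertex $z'$ on a geodesic
from $u$ to $v$ in $U(\pi u,\pi v,y)$.

Now move $v$ to $u$ along a geodesic in $U$, keeping $y$ fixed. Each step
moves the box $B(\pi u,\pi v,y)$ by a Hausdorff distance which is bounded
\emph{independently of $k$}. By Corollary \ref{compare} and Proposition
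\ref{undist}(1), it moves the geodesic from $u$ to $v$ in
$U(\pi u,\pi v,y)$ by a Hausdorff distance of at most $C_0$ in $U'$, where
$C_0$ does not depend on $k$. At the end the geodesic is the single vertex
$u$. This proves the claim.

\smallskip
By a result of Hume and Mackay \cite[Proposition 5.1]{HM20}, a connected
graph is hyperbolic if the lengths of its $18$-bi-Lipschitz embedded cycles
are bounded. Applying this to one point unions of graphs shows that the
hyperbolicity constant only depends on the bound.

Fix a multiple $k$ of four with $k>144C_0C_1$. Consider such a cycle in
$U$, of length $L\geq k$. Cut it by a set $F$ of $k$ vertices into arcs of
length $\lfloor L/k\rfloor$ or $\lceil L/k\rceil$, and group these into
four quarters of $k/4$ consecutive arcs. Replace each arc by a geodesic in
$U_F$.

In a $\Delta$-hyperbolic graph, some two opposite sides of a geodesic
quadrilateral come within distance $4\Delta+1$ of each other. Moreover, a
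geodesic lies in the $k\Delta$-neighborhood of any concatenation of at most
$k$ geodesics with the same endpoints. Hence two of our geodesics, coming
from opposite quarters, contain vertices $z_1,z_2$ with
$d(z_1,z_2)\leq C(k)$. Let $u_1,u_2\in F$ be the initial points of these
geodesics, and let $z_1',z_2'$ be given by the claim. Proposition
\ref{undist}(1) shows that $d_{U'}(z_1',z_2')\leq C(k)$. On the other hand,
$u_1,u_2$ are at least $(L-k)/4$ apart on the cycle. Therefore
\[\frac{L-k}{72}\leq d_U(u_1,u_2)\leq2C_0C_1\Big(\frac Lk+1\Big)+C(k).\]
By the choice of $k$, this bounds $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Horizontal paths are quasi-geodesics in $\G$ since $e\leq d$. So if $\G$ is
hyperbolic, then $\pi$ flares by the Morse lemma and thinness of
quadrilaterals. Conversely, if $\pi$ flares, then all tubes are hyperbolic
by Proposition \ref{hyp}. A tube over $Y$ is quasi-isometric to $\G$, and
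by (T1), a tube over a vertex is quasi-isometric to the fibre.

It remains to extend the inclusion of a tube $U=\G_s(A)$ over a
$\kappa$-box to the boundary. All neighborhoods of $A_i$ are
$(\kappa+2\delta)$-quasi-convex. Put $r=\kappa+4\delta$ and
$S=\max\{s,s(4r)\}$. By (\ref{fat}), the graphs
\[W_l=\G_S\Big(\prod_iN_{r+Sl}(A_i)\Big)\]
are tubes over $4r$-boxes. By Proposition \ref{hyp} and Corollary \ref{qi},
they exhaust $W=\G_S(Y)$ as required in Lemma \ref{exhaust}, and $U$ is
quasi-isometrically embedded in $W_0$.

Fix $o\in U$, and suppose that a geodesic in $W$ between $u,v\in U$ passes
within distance $R$ of $o$. By Lemma \ref{exhaust}, the Morse lemma and
Proposition \ref{undist}(1), a geodesic in $U$ from $u$ to $v$ passes
within a distance of $o$ in $U$ which is bounded in terms of $R$. Thus if
the Gromov products at $o$ of a sequence of pairs tend to infinity in $U$,
then they do so in $W$. This is Mitra's criterion \cite{Mi98}, and it gives
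the continuous extension.
\end{proof}

\section{Quasi-convex fibres}

\begin{proof}[Proof of Theorem \ref{qc}]
Assume (1). Coning off uniformly quasi-convex connected subgraphs of a
hyperbolic graph gives a hyperbolic graph \cite[Proposition 2.6]{KR14}, so
$Y$ is hyperbolic. Let $x,x'\in H_y\cap N_r(H_{y'})$. If $d(x,x')$ is large
compared to $r$, then the midpoint of a geodesic from $x$ to $x'$ is close
to both fibres, with a bound independent of $r$. This bounds $d_Y(y,y')$.
Hence $\pi$ is acylindrical.

Assume (2). We first show that $\pi$ flares. Let $\alpha,\beta$ be as in
Definition \ref{flare}. As $Y$ is hyperbolic, there is $m=m(K)$ such that
each vertex of $\alpha$ which is far from the endpoints, depending on $K$
and $D$, is within $e$-distance $m$ of $\beta$. Let $z\in\alpha$ be
sufficiently far from the endpoints. Then there are $z'\in\alpha$ and
$w,w'\in\beta$ with
\[e(z,z')=n_0+2N(m),\qquad e(z,w)\leq m,\qquad e(z',w')\leq m.\]
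The subpaths of $\alpha$ from $z$ to $z'$ and of $\beta$ from $w$ to $w'$
have lengths bounded in terms of $K$. By Lemma \ref{close},
$\sigma(z,w)\subset N_r(\sigma(z',w'))$ for some $r=r(K)$. The projections
of these two paths are at distance at least $n_0$. By acylindricity, each
segment of the first path meets the $r$-neighborhood of each segment of the
second path in a set of bounded diameter. By Lemma \ref{taut}, the length
of $\sigma(z,w)$ is therefore bounded in terms of $K$. So $\pi$ flares, and
$\G$ is hyperbolic by Theorem \ref{main}.

Next we construct a Lipschitz retraction onto a fibre $H_y$. For
$n\geq2\delta$ consider the box $B=\prod_iN_n(y_i)$. Put $x^*=x$ if
$\pi x\in B$. Otherwise replace each coordinate of $\pi x$ outside
$N_n(y_i)$ by the vertex at distance $n$ from $y_i$ on a geodesic from
$y_i$ to it, and let $x^*$ be any vertex over the resulting point. There is
$m$, independent of $n$, such that $e(x_1^*,x_2^*)\leq m$ for adjacent
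$x_1,x_2$. Fix $n\geq n_0+N(m)$. A tube $Z$ over $B$ is hyperbolic, and
$H_y$ is quasi-isometrically embedded in $Z$ by Corollary \ref{qi} and
(T1). Let $P:Z\to H_y$ be a shortest distance projection.

We claim that $P(x_1^*),P(x_2^*)$ are uniformly close for adjacent
$x_1,x_2$. This is clear if both vertices lie over $B$. Otherwise
$\sigma=\sigma(x_1^*,x_2^*)$ has $e$-distance at least $n_0$ from $H_y$. If
the two projections were far apart, then a geodesic in $Z$ from $x_1^*$ to
$x_2^*$ would contain a long subpath uniformly close to $H_y$. By Lemma
\ref{local}, this subpath is uniformly close to $\sigma$. By acylindricity,
it is covered by $N(m)$ sets of bounded diameter in $\G$. Proposition
\ref{undist}(1) bounds its length, which proves the claim. Thus
$x\mapsto P(x^*)$ is the required retraction.
\end{proof}

We now explain how \cite[Theorem 1]{H16} follows. Given a family $\{H_c\}$
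of connected subgraphs of a connected graph $\G$, let $\G'$ be the disjoint
union of $\G$ with copies $H_c'$ of the $H_c$, where each vertex of $H_c'$
is connected by an edge to its original. The natural retraction $\G'\to\G$
is a $1$-Lipschitz quasi-isometry. Sending $H_c'$ to $v_c$ defines a
collapsing map $\pi:\G'\to\EG$. Its fibres are the $H_c'$ and the vertices
of $\G$.

\begin{lemma}\label{bpp}
If $\G$ is hyperbolic relative to $\{H_c\}$ in the sense of \cite{H16} and
the $H_c$ are uniformly hyperbolic, then $\pi:\G'\to\EG$ is tame and
acylindrical, with $\nu=1$.
\end{lemma}
\begin{proof}
Let $x,x'\in H_c$ be connected in $\EG-v_c$ by a path of length at most
$n$, which we may take to be embedded. This path and the path $x,v_c,x'$
are quasi-geodesics with constants only depending on $n$, and only one of
them meets $v_c$. By the bounded penetration property, the distance between
$x,x'$ in $H_c$ is at most a number $b(n)$. We use nothing else.

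Property (T1) follows by retracting a path to $\G$. If two vertices of
$H_c'$ are within distance $r$ of $H_{c'}'$ for some $c'\neq c$, then their
originals are connected through $v_{c'}$ by a path in $\EG-v_c$ of length
at most $2r+2$. This shows acylindricity.

For (T2), let $x,x'\in\G'$ be at distance at most $n$. Lift a geodesic of
$\EG$ to a path from $x$ to $x'$, using geodesics in the fibres. Consider
its segment in some $H_c'$. The originals of the endpoints of this segment
are connected in $\EG-v_c$ by a path of length at most $2n+2$, which runs
along the rest of the geodesic and along the retraction of a shortest path
from $x$ to $x'$. So the length of the lift is bounded in terms of $n$.

For (T3) it suffices to consider a segment in some $H_c'$. Each excursion
of the closed path from $H_c'$ has endpoints at distance at most $b(n)$ in
$H_c'$. Replacing the excursions by geodesics gives a geodesic polygon with
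at most $n$ sides in the uniformly hyperbolic graph $H_c'$. Its thinness
implies (T3).
\end{proof}

\section{Groups acting on products}

Let $\Gamma$ and $X$ be as in Theorem \ref{groups}. The one-skeleton $Y$ of
$X$ is the product of the one-skeleta of the $X_i$, and these are
hyperbolic. The two-cells of $X$ are triangles and squares. Every loop of
length $n$ in $Y$ is a sum modulo two of boundaries of two-cells, whose
number is bounded in terms of $n$.

Let $v_1,\dots,v_j$ represent the orbits of vertices. Define a graph $\G$
with vertex set $\Gamma\times\{1,\dots,j\}$, and put $\pi(g,i)=gv_i$. Each
fibre is a coset of some $\Gamma_{v_i}$. We equip it with the edges given
by a fixed finite generating set of this group. For each orbit of edges of
$Y$ we add one orbit of edges over it. Then $\pi$ is an equivariant
collapsing map, $\G$ is connected and locally finite, and $\Gamma$ acts on
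$\G$ properly and cocompactly. In particular, $\Gamma$ is finitely
generated and equivariantly quasi-isometric to $\G$.

\begin{proposition}\label{grouptame}
The map $\pi:\G\to Y$ is tame.
\end{proposition}
\begin{proof}
There are only finitely many orbits of pairs of vertices of $\G$ at
distance at most $n$. This implies (T1) and (T2).

For (T3) we use two observations. First, by cocompactness, the boundary of
each two-cell of $X$ lifts to a loop of uniformly bounded length. Second,
consider two lifts of an edge $vw$ of $Y$. Connect their endpoints by a
geodesic in $H_v$ and by a geodesic in $H_w$, and call these two segments
\emph{twins}. The group $\Gamma_v\cap\Gamma_w$ has finitely many orbits of
lifts of $vw$, and it is quasi-convex in $\Gamma_v$ and in $\Gamma_w$. So
both twins follow the orbit of one geodesic in this group. Hence twins are
at uniformly bounded Hausdorff distance in $\G$.

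Let $P$ be a closed path composed of $n$ segments. Write its projection as
a sum of boundaries of boundedly many two-cells, and lift these to loops of
bounded length. Over each edge of $Y$, the path $P$ and these loops
together traverse an even number of edges. Pair them up, and choose twins
for each pair. Let $\Sigma$ be the list of all twins, together with the
segments of $P$ and the edges of the loops which lie in fibres. The size of
$\Sigma$ is bounded in terms of $n$. By construction, every vertex of $\G$
occurs an even number of times as an endpoint of a member of $\Sigma$.

Suppose that (T3) fails for some $n$. After translation, there are a vertex
$o$ and a sequence of closed paths $P$, each with a segment $s_0$ through
$o$, whose other segments leave every bounded set. We pass to a subsequence
with the following properties, using local finiteness.
\begin{itemize}
\item The size of $\Sigma$ and its partition according to fibres are
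constant.
\item Each of these fibres either is constant or leaves every bounded set.
\item In a constant fibre $H$, the endpoints of the members of $\Sigma$
converge in $H\cup\partial H$.
\item Each member either leaves every bounded set, or converges to a
geodesic segment, ray or line in a constant fibre.
\end{itemize}
The limit of $s_0$ is a line. Let $\xi$ be a subray of it. Call a member of
$\Sigma$ \emph{marked} if $\xi$ lies in a bounded neighborhood of its
limit. Then $s_0$ is marked, while the other segments of $P$ and the edges
of the loops are not. A twin is marked if and only if its partner is. So
the number of marked members is odd.

On the other hand, let $H$ be a fibre which contains a marked member. By
(T1), $\xi$ is at finite Hausdorff distance from a geodesic ray in $H$, and
the endpoint $\xi_H\in\partial H$ of such a ray is unique. A member of
$\Sigma$ in $H$ is marked if and only if exactly one of its endpoints
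converges to $\xi_H$. The total number of endpoints converging to $\xi_H$
is even. So each fibre contains an even number of marked members. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
An equivariant quasi-isometry between a Cayley graph of $\Gamma$ and $\G$
takes horizontal paths to within bounded distance of horizontal paths, with
controlled constants. So an orbit map flares if and only if $\pi$ does. The
first part now follows from Proposition \ref{grouptame} and Theorem
\ref{main}. Fixing some of the coordinates defines a $0$-box in $Y$. The
stabilizer of these coordinates acts properly and cocompactly on a tube
over this box, so the second part follows from Theorem \ref{main} as well.
\end{proof}

We conclude with the example mentioned in the introduction.

\begin{example}\label{flat}
Let $F',F''$ be free groups of rank three, with atoroidal automorphisms
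$\phi',\phi''$. Put
\[\Gamma=(F'*F'')\rtimes_{\phi'*\phi''}\langle t\rangle
=(F'\rtimes_{\phi'}\langle t\rangle)*_{\langle t\rangle}
(F''\rtimes_{\phi''}\langle t\rangle).\]
The two factors are torsion free and hyperbolic \cite{Br00}, and
$\langle t\rangle$ is maximal cyclic in each of them. So $\Gamma$ is
hyperbolic \cite{BF92}. It acts on the Bass--Serre tree $T$ of the amalgam,
and on $\mathbb R$ through the exponent sum of $t$. Since $F'*F''$ acts
simply transitively on the edges of $T$, the action on $T\times\mathbb R$
is cocompact. Its vertex stabilizers are the conjugates of $F'$ and $F''$,
and each edge stabilizer is trivial or equals the adjacent vertex
stabilizers. Thus $\pi$ is tame and flares, while the electrification of
$\Gamma$ along the cosets of $F'$ and $F''$ is quasi-isometric to
$T\times\mathbb R$.
\end{example}

\end{document}
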